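\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\cE}{{\cal E}}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{\bf Coulomb-oscillator duality in spaces of constant curvature and arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf PACS}: 02.20.+b, 03.65.Fd

\begin{abstract}
We extend the complete duality between the Kepler-Coulomb problem and the oscillator on spaces of constant curvature, so far tied to the Hopf maps, to every dimension $n$. An algebraic point transformation built from anticommuting matrices relates the classical problems and, locally, the quantum problems. We prove that any point transformation between these systems needs an oscillator of dimension at least $2n-2$. Equality holds only for the Hopf maps, $n=2,3,5,9$, and in all other cases the wave function acquires a factor singular at the centre. On replacing the point transformation by a spherical mean we obtain, for every $n$, a global and regular quantum duality with the oscillator of dimension exactly $2n-2$.
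\end{abstract}

\section{Introduction}

The planar Kepler problem, with Hamiltonian $H=\frac12p^2-\mu/r$, $r=|x|$, is singular at the centre of attraction. Levi-Civita \cite{LC} removed the singularity by putting $x_1+ix_2=(v_1+iv_2)^2$. If $\pi$ is the momentum conjugate to $v$, then $r=v^2$, $\pi^2=4rp^2$ and
\be
4r(H-E)=\tfrac12\pi^2-4Ev^2-4\mu .
\ee
After a change of time, Kepler motion at energy $E$ is thus the motion of an oscillator with energy $4\mu$ and $\omega^2=-8E$. The same substitution works for the quantum Coulomb problem, since $\Delta_v=4r\Delta_x$. The classical calculation uses only two properties of the map $x=\varphi(v)$ from $\R^d$ to $\R^n$, namely
\be\label{EULER}
|\varphi|=v^2,\qquad \nabla\varphi_i\cdot\nabla\varphi_j=4v^2\delta_{ij}.
\ee
The quantum calculation needs in addition $\Delta\varphi_i=0$.

Quadratic maps with these properties exist for $(d,n)=(2,2)$, $(4,3)$, $(8,5)$ and $(16,9)$. They are the Hopf maps, known in this context as the Levi-Civita, Kustaanheimo-Stiefel (KS) \cite{KS}, Hurwitz \cite{DMPST} and octonionic \cite{LNP} transformations. Higher dimensions were considered in \cite{COR,LK}, but the theorem of Hurwitz \cite{HUR} leaves no room for further quadratic maps of this kind. For general $n$ there are correspondences between separated equations, in spherical \cite{KNT} and in parabolic \cite{LAV} coordinates.

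The Coulomb problem on the sphere goes back to Schr\"odinger \cite{SCHR}, and its hidden symmetry, with that of the oscillator, to Higgs and Leemon \cite{HIG}. Kalnins, Miller and Pogosyan \cite{KMP1} related the two systems for $n=2,3,5$ by maps from complex spheres to real ones. Nersessian and Pogosyan \cite{NP} observed that in stereographic coordinates such dualities are given by the flat maps, and that real oscillators lead to the Coulomb problem on the hyperboloid. The five dimensional case with a monopole was completed in \cite{BTY}. For arbitrary $n$ the quasiradial equations were related in \cite{KMP2}, where the complete relation is described as confined to the special dimensions. Recent work \cite{MAR,KMNS} also relies on the Hopf maps.

Our aim is to obtain the complete duality, angular variables included, in every dimension, and to determine exactly what distinguishes $n=2,3,5,9$. The second point bears on the question, raised in \cite{KMP1}, of finding all transformations that preserve the duality. To our knowledge the results are new in flat space as well.

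In \S2 we construct a point transformation for every $n$ and apply it to classical and quantum motion. In \S3 we prove, with no assumption of symmetry or algebraic form, that the Hopf maps are the only point transformations of least dimension and the only ones regular at the centre. In \S4 we obtain a regular duality for every $n$ by means of a spherical mean. The results are discussed in \S5, and the differential identities are proved in the Appendix.

\section{The transformation on the $n$-sphere}

Let $n\ge2$. In stereographic coordinates $x\in\R^n$ the space of curvature $4\kappa$ has metric $dx^2/(1+\kappa r^2)^2$, and the Kepler-Coulomb Hamiltonian is
\be\label{HC}
H_C=\tfrac12(1+\kappa r^2)^2p^2+V_C,\qquad V_C=-\mu\,\frac{1-\kappa r^2}{r}.
\ee
On the sphere S$_n$ of radius $R$ we have $\kappa=1/4R^2$, $r=2R\tan\frac\chi2$ and $V_C=-\frac\mu R\cot\chi$. The Higgs oscillator for the metric $dv^2/(1+\ep v^2)^2$, $v\in\R^d$, is
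\be\label{HO}
H_O=\tfrac12(1+\ep v^2)^2\pi^2+V_O,\qquad V_O=\frac{\omega^2v^2}{2(1-\ep v^2)^2}.
\ee
Throughout, $x$, $v$ and $\kappa$ are real, while $\ep$, $\omega^2$ and the oscillator energy $\cE$ may be complex. Zeros of $1+\kappa r^2$ and $1\pm\ep v^2$ are excluded. Except in \S3 we take
\be\label{KAPPA}
\kappa=-\ep^2 .
\ee
Thus $\ep=0$ gives flat space, real $\ep\neq0$ gives the Coulomb problem on the hyperboloid, and $\ep=-i/2R$ gives it on the sphere. In the last case, with $D^2=R$, the point
\be\label{U}
u_a=\frac{\sqrt{-2i}\;v_a}{1+\ep v^2}\quad(a\le d),\qquad u_{d+1}=D\,\frac{1-\ep v^2}{1+\ep v^2}
\ee
lies on the complex sphere S$_{dC}$: $u\cdot u=D^2$ of \cite{KMP1}, whose metric is $-2i$ times ours. For $v^2=r$ we have $u_{d+1}=De^{i\chi}$.

Choose real symmetric $d\times d$ matrices $P_1,\dots,P_{n+1}$ with
$$
P_iP_j+P_jP_i=2\delta_{ij}.
$$
Such a Clifford system exists exactly when $d$ is a multiple of $2\delta(n)$, where $\delta(1),\dots,\delta(8)=1,2,4,4,8,8,8,8$ and $\delta(n+8)=16\delta(n)$ \cite{FKM,RAD}. For example, we may take $d=8$ for $n=4$, $d=16$ for $n=6,7,8$, and $d=64$ for $n=10$. With $q_i=v\cdot P_iv$ we define $x=\varphi(v)$ by
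\be\label{MAP}
x_i=q_i\quad(i<n),\qquad x_n=z\equiv\Big(v^4-\sum_{i<n}q_i^2\Big)^{1/2}.
\ee
The vectors $P_iv$ are orthogonal and have length $|v|$. Bessel's inequality therefore gives $z\ge|Q|$, where
$$
Q=q_n+iq_{n+1}.
$$
The region $Q\ne0$ is mapped onto the half space $x_n>0$. Indeed, an eigenvector $v$ of $\sum_{i\le n}x_iP_i$ with eigenvalue $r$ and $v^2=r$ has $q_i=x_i$ for all $i\le n$. The other sign of the square root gives the other half space.

In the ambient coordinates of S$_{dC}$ and S$_n$ the transformation reads
\be
s_i=\frac{iD}{2u_{d+1}}\,\varphi_i(u_1,\dots,u_d)\quad(i\le n),\qquad
s_{n+1}=D\Big(u_{d+1}+\frac{u_1^2+\dots+u_d^2}{2u_{d+1}}\Big),
\ee
where $\varphi$ is extended by homogeneity of degree two. For $n=2,3,5,9$ we also allow $d=2n-2$. Then only $P_1,\dots,P_n$ exist, $z=|q_n|$, and we recover the three transformations of \cite{KMP1} and their octonionic companion.

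The map (\ref{MAP}) is not polynomial, so the theorem of Hurwitz does not apply to it. Nevertheless {\it it satisfies (\ref{EULER}) wherever $z>0$} (see \S6.1). Geometrically this is Radeschi's theorem \cite{RAD} that $q_1,\dots,q_{n-1}$ define a Riemannian foliation of the unit sphere whose quotient is a hemisphere of curvature 4.

\subsection{Classical motion}

Where $z>0$, the gradients $\nabla\varphi_i$ span the same space as $v,P_1v,\dots,P_{n-1}v$. The condition $\pi=\sum p_i\nabla\varphi_i$ is therefore equivalent to
\be\label{CON1}
\pi\wedge v\wedge P_1v\wedge\dots\wedge P_{n-1}v=0 .
\ee
These constraints are linear in the momenta, and they imply $\pi^2=4rp^2$. Using $1+\kappa r^2=(1+\ep r)(1-\ep r)$ we find
\be\label{CL}
H_O-\cE=\frac{4r}{(1-\ep r)^2}\,(H_C-E),\qquad \cE=4\mu,\quad \omega^2=-8E-16\ep\mu .
\ee
Up to a change of time, the oscillator motion at energy $\cE$ is the flow on $K=0$ of
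\be\label{K}
K=\frac{H_O-\cE}{(1+\ep v^2)^2}=\frac{\pi^2}2-\frac{4\,[Ev^2+\mu(1-\kappa v^4)]}{(1+\kappa v^4)^2}.
\ee
This Hamiltonian is real, and it is smooth at $v=0$. We denote its time by $\tau$.

Complete $x$ to local coordinates $(x,\theta)$ on $\R^d$, so that (\ref{CON1}) becomes $p_\theta=0$. By (\ref{CL}),
$$
K=\frac{4r}{(1+\kappa r^2)^2}\,(H_C-E)+(\mbox{terms containing a factor }p_\theta).
$$
Hence the flow preserves $p_\theta=0$. On $K=0$ the variables $(x,p)$ then obey the Kepler equations at energy $E$, with $dt=4r(1+\kappa r^2)^{-2}d\tau$.

All Kepler trajectories are obtained, including those that cross $x_n=0$ or hit the centre. Each lies in a plane through the origin, and this plane has an orthonormal basis $\xi,\zeta$ with $\xi_n=0$. Write $P_\xi=\sum_{i\le n}\xi_iP_i$. Choose a unit vector with $P_\xi v_+=v_+$ and put $v_-=P_\zeta v_+$. For $v=\alpha v_++\beta v_-$ the anticommutation relations give
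$$
(q_1,\dots,q_n)=(\alpha^2-\beta^2)\,\xi+2\alpha\beta\,\zeta,\qquad z=|q_n| .
$$
The plane of $v_\pm$ is invariant, because $K$ is central. Motion in it satisfies (\ref{CON1}), because $v$ and $P_\xi v$ span it when $\alpha\beta\neq0$. If $z$ is given the sign of $q_n$, then (\ref{MAP}) is the Levi-Civita map of this plane onto the plane of the trajectory.

Now consider the integrals of motion. For the Kepler problem these are \cite{HIG}
$$
L_{ij}=x_ip_j-x_jp_i,\qquad A_i=\sum_jL_{ij}k_j-\mu\frac{x_i}r,\qquad k=(1-\kappa r^2)p+2\kappa(x\cdot p)x .
$$
The oscillator has its angular momenta and its conserved symmetric tensor. Contracting the latter with $P_i$, as in \cite{BTY}, gives
$$
I_i=\tfrac12J\cdot P_iJ+\frac{\omega^2q_i}{2(1-\ep v^2)^2},\qquad J=(1-\ep v^2)\pi+2\ep(v\cdot\pi)v .
$$
For $i<n$, formulas (\ref{EULER}) and (\ref{CHR}) yield
$$
v\cdot\pi=2x\cdot p,\qquad P_iv\cdot\pi=2rp_i,\qquad \pi\cdot P_i\pi=8(x\cdot p)p_i-4x_ip^2 .
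$$
It follows that $\frac12J\cdot P_iJ=-4\sum_jL_{ij}k_j+2(1+\ep r)^2x_ip^2$. For distinct $i,j<n$, using (\ref{CHR}) once more, we obtain
\be\label{INT}
\begin{gathered}
P_iP_jv\cdot\pi=-2L_{ij},\qquad v^2\pi^2-(v\cdot\pi)^2=4\big[r^2p^2-(x\cdot p)^2\big],\\
I_i=-4A_i+\frac{x_i}r\,(H_O-\cE).
\end{gathered}
\ee
We have proved the following.

\begin{theorem}
For every $n\ge2$ and every curvature, the map (\ref{MAP}) with the constraints (\ref{CON1}) takes the oscillator trajectories with parameters (\ref{CL}) to Kepler trajectories, and every Kepler trajectory arises in this way. The angular momenta and the Runge-Lenz components are related to integrals of the oscillator by (\ref{INT}).
\end{theorem}

\subsection{Quantum motion}

Let $\hat H_C$ and $\hat H_O$ be (\ref{HC}) and (\ref{HO}) with the kinetic term replaced by $-\frac12$ times the Laplace-Beltrami operator. Put
$$
\Psi=(1+\kappa r^2)^{\frac{n-2}2}f,\qquad \Phi=(1+\ep v^2)^{\frac{d-2}2}F .
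$$
By the conformal covariance formula (\ref{CONF}),
\be\label{FLAT}
\begin{aligned}
(\hat H_C-E)\Psi&=(1+\kappa r^2)^{\frac{n+2}2}\Big[-\tfrac12\Delta_x+\frac{V_C-E-\frac12n(n-2)\kappa}{(1+\kappa r^2)^2}\Big]f,\\
(\hat H_O-\cE)\Phi&=(1+\ep v^2)^{\frac{d+2}2}\Big[-\tfrac12\Delta_v+\frac{V_O-\cE-\frac12d(d-2)\ep}{(1+\ep v^2)^2}\Big]F .
\end{aligned}
\ee
We relate the parameters by
\be\label{PAR}
\cE=4\mu-\tfrac12d(d-2)\ep,\qquad \omega^2=-8E-4n(n-2)\kappa-16\ep\mu .
\ee
Then (\ref{CL}), taken at $p=0$ with the shifted energies, shows that at $v^2=r$ the potential in the second bracket is $4r$ times that in the first.

Suppose that a linear operator $T$, from functions of $x$ to functions of $v$, satisfies
\be\label{TT}
\Delta_vTf=4v^2\,T\Delta_xf,\qquad T\big(h(r)f\big)=h(v^2)\,Tf
\ee
for all $f$ and $h$. Taking $F=Tf$ in (\ref{FLAT}) we get
\be\label{DUAL}
(\hat H_O-\cE)\,{\cal T}=\frac{4v^2}{(1-\ep v^2)^2}\,{\cal T}\,(\hat H_C-E),\qquad
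{\cal T}=\frac{(1+\ep v^2)^{\frac{d-2}2}}{(1+\kappa v^4)^{\frac{n-2}2}}\;T .
\ee
For the Hopf maps one takes $Tf=f\circ\varphi$, and (\ref{DUAL}) is the duality of \cite{KMP1,NP}.

In general the substitution (\ref{MAP}) fails to satisfy (\ref{TT}), because $z$ is not harmonic. It produces an extra term proportional to $(d-2n+2)x_n^{-1}\partial_{x_n}$. The two unused matrices allow us to cancel this term exactly. We show in \S6.1 that
\be\label{TQ}
Tf=Q^{\sigma}\,f\circ\varphi,\qquad \sigma=\frac{2n-2-d}4,
\ee
satisfies (\ref{TT}) for any local branch of $Q^\sigma$.

The functions of the form ${\cal T}\Psi$ are characterized by the first order constraints
\be\label{CON2}
Y\cdot\nabla(Q^{-\sigma}\Phi)=0\quad\mbox{for all }Y\perp v,P_1v,\dots,P_{n-1}v,
\ee
which say that $Q^{-\sigma}\Phi$ is constant along the fibres of the submersion $\varphi$. Together with (\ref{DUAL}) this gives the following result.

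\begin{theorem}
Let $n\ge2$, and let $\Omega$ be an open subset of $\{Q\neq0\}$ on which the powers in (\ref{DUAL}) and (\ref{TQ}) are single valued and $\varphi$ has connected fibres. Then ${\cal T}$ maps the smooth solutions of $\hat H_C\Psi=E\Psi$ on $\varphi(\Omega)$ bijectively onto the smooth solutions of $\hat H_O\Phi=\cE\Phi$ on $\Omega$ that obey (\ref{CON2}). The parameters are related by (\ref{PAR}).
\end{theorem}

Outside the Hopf cases $\sigma$ is negative, so $\Phi$ is in general singular at $Q=0$, and in particular at the centre. We show next that no choice of point transformation avoids a singularity at the centre.

\section{The two, three, five and nine dimensional Kepler-Coulomb problems}

In this section the constants $\kappa\in\R$ and $\ep\in\mathbb C$ and the dimensions $d$ and $n\ge2$ are arbitrary. Let $\varphi$ be any smooth map from an open subset of $\R^d\setminus\{0\}$ to $\R^n\setminus\{0\}$. All statements are local.

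\subsection{Classical motion}

We call $\varphi$ a {\it classical duality} if there is a nowhere vanishing function $\Lambda(v)$ with the following property. For each $(E,\mu)$ there is a pair $(\cE,\omega^2)$ such that
\be\label{DEF}
H_O\Big(v,\sum p_i\nabla\varphi_i\Big)-\cE=\Lambda(v)\,\big[H_C(\varphi(v),p)-E\big]
\ee
for all $v$ and $p$. Write $r=|\varphi|$ and $w=v^2$. The terms quadratic in $p$ give
$$
\nabla\varphi_i\cdot\nabla\varphi_j=\lambda^2\delta_{ij},\qquad \lambda^2(1+\ep w)^2=\Lambda(1+\kappa r^2)^2,\qquad\lambda>0 .
$$
The remaining terms show that $\Lambda$ and $\Lambda(1-\kappa r^2)/r$ are linear combinations of $1$ and $w/(1-\ep w)^2$. So $(1-\kappa r^2)/r$ depends only on $w$. Its derivative in $r$ is $-(1+\kappa r^2)/r^2\ne0$, and therefore $r=r(w)$. Moreover $\lambda=|\nabla r|=2\sqrt w\,|r'(w)|$.

The unit vector $\hat\varphi=\varphi/r$ satisfies
$$
\nabla\hat\varphi_i\cdot\nabla r=0,\qquad \sum_i|\nabla\hat\varphi_i|^2=(n-1)\,\lambda^2/r^2 .
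$$
By the first equation $\hat\varphi$ is homogeneous of degree zero. In the second, the left side is then homogeneous of degree $-2$, while the right side depends only on $w$. Thus $wr'/r$ is constant, and $r=Cw^\gamma$ with $C>0$ and $\gamma\ne0$.

It follows that $w\Lambda/(1+\ep w)^2=4\gamma^2r^2/(1+\kappa r^2)^2$. The condition on $\Lambda$ now says that the two pairs of functions
$$
\Big\{\frac{r(1-\kappa r^2)}{(1+\kappa r^2)^2},\ \frac{r^2}{(1+\kappa r^2)^2}\Big\},\qquad
\Big\{\frac w{(1+\ep w)^2},\ \frac{w^2}{(1-\ep^2w^2)^2}\Big\}
$$
span the same space. By analytic continuation we may compare them as $w\to0$, where the second pair has orders $w$ and $w^2$. If $\gamma>0$, the first pair has orders $r$ and $r^2$, so $\gamma=1$. If $\gamma<0$, we need $\kappa\ne0$; the orders are then $r^{-1}$ and $r^{-2}$, so $\gamma=-1$.

The isometry $x\to x/|\kappa|r^2$ changes at most the sign of $\mu$ and reduces the second case to the first. A rescaling of $x$, and with it of $\kappa$, makes $C=1$. The two functions of order $w^2$ must then coincide, which gives $\kappa=-\ep^2$. So every classical duality is homogeneous of degree two and satisfies (\ref{EULER}) and (\ref{KAPPA}).

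We now study the solutions of (\ref{EULER}). For $\xi\in\R^n$ let
$$
e_\xi=\tfrac12\nabla(\xi\cdot\varphi),\qquad B_\xi=\tfrac12\,{\rm Hess}\,(\xi\cdot\varphi).
$$
The symmetric matrix $B_\xi$ depends on $v$. In \S6.2 we prove
\begin{gather}
e_\eta\cdot B_\xi e_\zeta=(\xi\cdot\zeta)(\eta\cdot x)+(\xi\cdot\eta)(\zeta\cdot x)-(\zeta\cdot\eta)(\xi\cdot x),\label{CHR}\\
B_\xi^2\,e_\zeta=|\xi|^2e_\zeta,\label{SQ}\\
\sum_i\varphi_i\Delta\varphi_i=(2d+4-4n)\,v^2 .\label{TRACE}
\end{gather}

Fix $v$ and let ${\cal Y}=\{e_\zeta:\zeta\perp x\}$, a space of dimension $n-1$. Take a unit vector $\xi\perp x$. By (\ref{CHR}), $B_\xi$ maps ${\cal Y}$ into ${\cal Y}^\perp$, and by (\ref{SQ}) it does so isometrically. Since $\dim{\cal Y}^\perp=d-n+1$, we have
\be\label{BOUND}
d\ge2n-2 .
\ee

Suppose that equality holds. Then $B_\xi{\cal Y}={\cal Y}^\perp$, and (\ref{SQ}) gives $B_\xi{\cal Y}^\perp={\cal Y}$. So ${\rm tr}\,B_\xi=0$ for $\xi\perp x$. By (\ref{TRACE}) the trace vanishes for $\xi=x$ as well. Hence every $\varphi_i$ is harmonic. Applying $\Delta$ twice to $|\nabla\varphi_i|^2=4v^2$, we find successively
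$$
\sum_{a,b}(\partial_a\partial_b\varphi_i)^2=4d,\qquad \sum_{a,b,c}(\partial_a\partial_b\partial_c\varphi_i)^2=0 .
$$
Thus $\varphi$ is quadratic, and by (\ref{EULER}) the constant matrices $B_1,\dots,B_n$ form a Clifford system.

Split $v=(a,b)$ according to the two eigenspaces of $B_n$, each of dimension $n-1$. Then $\varphi=(2\,a\circ b,\ a^2-b^2)$ with a bilinear product on $\R^{n-1}$, and $|\varphi|=v^2$ means $|a\circ b|=|a||b|$. The theorem of Hurwitz \cite{HUR} states that, up to orthogonal changes of the arguments and of the value, such a product is the multiplication of real numbers, complex numbers, quaternions or octonions. So $\varphi$ is a Hopf map.

\subsection{Quantum motion}

We call $\varphi$ a {\it quantum duality} if there are nowhere vanishing smooth functions $\Lambda(v)$ and ${\cal M}(v)$ such that each $(E,\mu)$ has a pair $(\cE,\omega^2)$ with
$$
(\hat H_O-\cE)({\cal M}\,\Psi\circ\varphi)=\Lambda{\cal M}\,\big[(\hat H_C-E)\Psi\big]\circ\varphi
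$$
for all smooth $\Psi$. The second order terms give the same equation as the quadratic terms of (\ref{DEF}). Subtracting the identity for $E=\mu=0$ gives the same condition on $\Lambda$ as before. All the conclusions of \S3.1 therefore apply.

Write ${\cal M}=(1+\ep v^2)^{\frac{d-2}2}(1+\kappa v^4)^{-\frac{n-2}2}M$. By (\ref{FLAT}), the first order terms require
\be\label{FIRST}
M\Delta\varphi_i+2\nabla M\cdot\nabla\varphi_i=0 .
\ee
Multiply by $\varphi_i$ and sum. Using (\ref{TRACE}) and $\sum\varphi_i\nabla\varphi_i=2v^2v$, we get
\be
v\cdot\nabla M=\Big(n-1-\frac d2\Big)M .
\ee
If $d>2n-2$, then $M$ is homogeneous of negative degree. This is exactly the degree of $Q^\sigma$ in (\ref{TQ}).

If $d=2n-2$, then (\ref{FIRST}) says that $M$ is annihilated by the vector fields $e_\zeta$. It is then also annihilated by their commutators, which are $[e_\xi,e_\zeta]=-2B_\xi e_\zeta$ for $\xi\perp\zeta$. For $\xi\perp x$ we have $B_\xi e_\xi\parallel v\parallel e_x$ and ${\cal Y}\oplus B_\xi{\cal Y}=\R^d$, so these fields span $\R^d$ and $M$ is constant. We collect the results of this section.

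\begin{theorem}
Up to a rescaling of $x$ and the inversion above, every classical or quantum duality satisfies (\ref{EULER}), $\kappa=-\ep^2$ and $d\ge2n-2$. If $d=2n-2$, then $n=2,3,5$ or $9$, $\varphi$ is a Hopf map up to orthogonal transformations, and $M$ is constant. In every other quantum duality $M$ is homogeneous of the negative degree $n-1-d/2$.
\end{theorem}

In particular, $\kappa>0$ forces $\ep$ to be imaginary. No point transformation relates the Coulomb problem on the sphere to an oscillator on a real space of constant curvature, so the complex spheres of \cite{KMP1} cannot be avoided.

\section{The transformation by spherical means}

By Theorem 3, a regular duality in other dimensions cannot be a point transformation. But (\ref{DUAL}) holds for any linear operator obeying (\ref{TT}). If we ask for $T1=1$ and apply (\ref{TT}) to $f=r$, we find $d=2n-2$. We now construct such an operator for every $n\ge3$.

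\subsection{Generalized KS transformation}

Put $m=n-1$ and write
$$
x=(y,x_n),\qquad v=(a,b),\qquad y,a,b\in\R^m,\qquad b=(b_1,b'),\quad b'\in\R^{m-1}.
$$
The Hopf maps use a product $a\circ b$ of length $|a||b|$. Lacking such a product, we average over all vectors of this length that make the same angle with $a$ as $b$ makes with the first axis:
\be\label{MEAN}
(Tf)(a,b)=\Big\langle f\big(2b_1a+2|a||b'|\,\eta,\ a^2-b^2\big)\Big\rangle_{\eta}.
\ee
Here $\langle\cdot\rangle_\eta$ is the mean over the unit vectors $\eta\in\R^m$ orthogonal to $a$. For $n=3$ there are two such vectors, and (\ref{MEAN}) is the mean of the KS substitution and its mirror image. Means of this kind are familiar from \'Asgeirsson's theorem \cite{ASG}.

Every point in the mean has $|x|=v^2$, so the second condition in (\ref{TT}) holds. For $b'=0$ no averaging takes place, and we have the inversion formula
\be\label{INV}
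f(2b_1a,\ a^2-b_1^2)=(Tf)(a,(b_1,0)).
\ee
Since every $x$ occurs on the left, $T$ is injective and
\be\label{MAX}
\max_{v^2=r}|Tf|=\max_{|x|=r}|f| .
\ee

Let ${\cal H}_j(\R^m)$ be the space of homogeneous harmonic polynomials of degree $j$, and let $h_j$ be its dimension. We use the following standard facts \cite{DX}. Up to a factor, ${\cal H}_j(\R^m)$ has exactly one element $Z_j(b)$ invariant under O$(m-1)$ acting on $b'$. We normalize it to be 1 at $(1,0)$; its mean square on the unit sphere is then $1/h_j$. For $Y_j\in{\cal H}_j(\R^m)$, the mean of $Y_j$ over the points of the unit sphere at angle $\theta$ from $\hat a$ is $Y_j(\hat a)$ times the value of $Z_j$ at angle $\theta$ from the first axis. (A hat denotes a unit vector.)

Consequently
\be\label{SEP}
f=g(|y|,x_n)\,Y_j(\hat y)\quad\Longrightarrow\quad Tf=g(2|a||b|,\,a^2-b^2)\,Y_j(\hat a)Z_j(\hat b).
\ee
Every polynomial is a sum of terms $G(y^2,x_n)Y_j(y)$ with $G$ a polynomial. Such a term goes to the polynomial $2^jG(4a^2b^2,a^2-b^2)Y_j(a)Z_j(b)$. In \S6.3 we verify the first condition in (\ref{TT}) for the functions (\ref{SEP}). So $T$ maps ${\cal H}_\ell(\R^n)$ into ${\cal H}_{2\ell}(\R^{2m})$.

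Let $\vec L_a^{\,2}$ and $\vec L_b^{\,2}$ be the squared angular momenta in $a$ and in $b$. The functions (\ref{SEP}) obey the constraints
\be\label{CON3}
(\vec L_a^{\,2}-\vec L_b^{\,2})F=0,\qquad F\mbox{ is invariant under O$(m-1)$ acting on }b' .
\ee
There are no further constraints. To see this we use the branching rules \cite{DX}
$$
{\cal H}_k(\R^{2m})\cong\!\!\bigoplus_{k-j-j'=0,2,4,\dots}\!\!{\cal H}_j(\R^m)\otimes{\cal H}_{j'}(\R^m),\qquad
{\cal H}_\ell(\R^{m+1})\cong\bigoplus_{j\le\ell}{\cal H}_j(\R^m).
$$
For $m\geq2$ the eigenvalue $j(j+m-2)$ determines $j$. So (\ref{CON3}) selects $j=j'$, and the single vector $Z_j$ in the second factor. This forces $k=2\ell$ and leaves a space of dimension $h_0+\dots+h_\ell=\dim{\cal H}_\ell(\R^n)$. Being injective, $T$ maps ${\cal H}_\ell(\R^n)$ onto this space.

Next we compare norms on the unit spheres. Put $|a|=\cos\psi$ and $|b|=\sin\psi$. The measure on the unit sphere of $\R^{2m}$ is proportional to $\sin^{m-1}2\psi\,d\psi\,d\hat a\,d\hat b$. That on the unit sphere of $\R^n$, with polar angle $2\psi$, is proportional to $\sin^{m-1}2\psi\,d\psi\,d\hat y$. Hence for the functions (\ref{SEP}) the mean squares satisfy
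\be\label{NORM}
\langle|Tf|^2\rangle=h_j^{-1}\langle|f|^2\rangle,
\ee
and different values of $j$ remain orthogonal.

A function on a sphere is smooth exactly when the norms of its harmonic components decrease faster than any power of the degree. Now $h_j$ grows polynomially and $j\le\ell$. So $T$ is an isomorphism from the smooth functions on the first sphere onto the smooth functions obeying (\ref{CON3}) on the second. Applying this to the derivatives in $r$, we obtain the same statement for a shell $r_1<r<r_2$ and the shell $r_1<v^2<r_2$. Finally, the angular Laplacians have eigenvalues $-\ell(\ell+n-2)$ on ${\cal H}_\ell(\R^n)$ and $-4\ell(\ell+n-2)$ on ${\cal H}_{2\ell}(\R^{2m})$. Writing both flat Laplacians in polar form, we conclude that (\ref{TT}) holds for all smooth $f$.

\subsection{Quantum motion}

For $d=2n-2$ formula (\ref{DUAL}) gives
\be\label{PHI}
\Phi=\Big(\frac{1+\ep v^2}{1-\ep v^2}\Big)^{\frac{n-2}2}T\Psi,
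\ee
with parameters
\be\label{PAR2}
\cE=4\mu-2(n-1)(n-2)\ep,\qquad \omega^2=-8E-4n(n-2)\kappa-16\ep\mu .
\ee
On the sphere the factor in (\ref{PHI}) is the phase $e^{-i(n-2)\chi/2}$.

By (\ref{MAX}), $\Psi$ is bounded near the centre exactly when $\Phi$ is. The oscillator equation (\ref{FLAT}) has smooth coefficients at $v=0$. An isolated singularity of a bounded solution is removable, so $\Phi$ is then smooth at the centre. The Coulomb singularity has thus been regularized.

Let $U$ be the operator equal to $\sqrt{h_j}\,T$ on the functions (\ref{SEP}). The factor $\sqrt{h_j}$ is a function of the angular momentum in $y$. It commutes with $\hat H_C$, so $U$ may replace $T$ in (\ref{DUAL}). From (\ref{NORM}) and $r=v^2$ we get, on the sphere,
\be\label{UNI}
\int_{{\rm S}_n}|\Psi|^2\,d{\rm vol}=\frac{2A_{n-1}}{A_{2n-3}}\int_{\R^{2n-2}}|U\Psi|^2\,\frac{v^2\,dv}{(1+\kappa v^4)^n},
\ee
where $A_k$ is the area of the unit $k$-sphere. The same formula holds in flat space, and on the hyperboloid with the integral restricted to $|\ep|v^2<1$. We arrive at the following result.

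\begin{theorem}
Let $n\ge3$, and let the curvature be arbitrary. On every shell, (\ref{PHI}) is a bijection from the smooth solutions of the $n$ dimensional Coulomb equation onto the smooth solutions of the $(2n-2)$ dimensional oscillator equation with parameters (\ref{PAR2}) and constraints (\ref{CON3}). Its inverse is given by (\ref{INV}). Solutions bounded near the centre correspond to solutions smooth at the centre. The normalized operator $U$ is unitary onto the constrained subspace, for the inner product (\ref{UNI}).
\end{theorem}

In particular, the Coulomb bound states on S$_n$ correspond one to one to the bounded smooth constrained solutions on all of $\R^{2n-2}$. No continuation in $\chi$ or $\mu$ is involved. The energies and quasiradial functions are known \cite{HIG,KMP2}:
$$
E_N=\frac{N(N+n-1)}{2R^2}-\frac{\mu^2}{2(N+\frac{n-1}2)^2},\qquad N=0,1,\dots
$$
Put $\cos\vartheta=e^{i\chi}$ and $\nu=i\mu R/(N+\frac{n-1}2)-(N+\frac{n-1}2)$. The Coulomb state with angular part $Y\in{\cal H}_\ell(\R^n)$, $\ell\le N$, then goes to a multiple of
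\be
(\sin\vartheta)^{2\ell}(\cos\vartheta)^{\nu+\frac12}\,{}_2F_1\big(\ell-N,\,N+\ell+\nu+n-1;\,2\ell+n-1;\,\sin^2\vartheta\big)\,(TY)(\hat v).
\ee
This is an oscillator state with principal quantum number $2N$. The quasiradial factor is that of \cite{KMP2}. The angular factor, and the constraints (\ref{CON3}) that single it out, complete that correspondence.

The operator $T$ does not depend on the curvature. The flat contraction is therefore obtained by setting $\ep=0$ in (\ref{PHI}) and (\ref{PAR2}), which gives $\Phi=T\Psi$, $\cE=4\mu$ and $\omega^2=-8E$.

\section{Summary and Discussion}

The transformations of \cite{KMP1} have three properties. They are point transformations, they are regular at the centre, and they use an oscillator of dimension $2n-2$. Theorem 3 shows that the first property together with either of the others forces a Hopf map. Theorems 1 and 2 show that the first property alone can be kept in every dimension. Theorem 4 shows that the other two can be kept together in every dimension. All of this holds on the sphere, on the hyperboloid and in flat space.

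Neither construction is limited to the Coulomb potential. The operator (\ref{TQ}) intertwines multiplication by any function of $x$, and (\ref{MEAN}) intertwines multiplication by any function of $r$ and $x_n$. An additional potential $W$ of the corresponding type becomes $4v^2(1-\ep v^2)^{-2}W$ on the oscillator side. This covers Stark and ring-shaped terms.

Some questions are not settled here. We have not classified the point transformations with $d>2n-2$, nor found the least $d$ for $n\ne2,3,5,9$. In (\ref{MAP}) the dimension $d$ grows like $2^{n/2}$. The proof of (\ref{BOUND}) gives only the necessary condition that a norm preserving bilinear map $\R^{n-1}\times\R^{n-1}\to\R^{d-n+1}$ exist. Radeschi \cite{RAD} proved that the singular Riemannian foliations of round spheres whose quotient is a sphere or hemisphere of curvature 4 all come from Clifford systems. This suggests that exponential growth is necessary, but his theorem is global and does not decide the local question. Also, we have related the integrals of motion only in the classical problem, and we have not treated monopoles.

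\section{Appendix}

Here we prove the differential identities used in \S\S2--4.

\subsection{Transformation ${\rm S}_{dC}\to{\rm S}_n$}

The metric $dx^2/(1+\kappa r^2)^2$ has scalar curvature $4n(n-1)\kappa$. Covariance of the conformal Laplacian therefore gives, for its Laplace-Beltrami operator,
\be\label{CONF}
\big[\Delta_{LB}-n(n-2)\kappa\big](1+\kappa r^2)^{\frac{n-2}2}f=(1+\kappa r^2)^{\frac{n+2}2}\Delta_xf .
\ee
The identity is analytic in $\kappa$, so it also holds with $(\kappa,n,x)$ replaced by $(\ep,d,v)$.

On $\R^d$ put $r=v^2$. The matrices $P_i$ are traceless and $\nabla q_i=2P_iv$. Hence
$$
\nabla q_i\cdot\nabla q_j=4r\delta_{ij},\quad \nabla r\cdot\nabla q_i=4q_i,\quad|\nabla r|^2=4r,\quad\Delta q_i=0,\quad\Delta r=2d .
$$
From $z\nabla z=r\nabla r-\sum_{i<n}q_i\nabla q_i$ we obtain in turn
$$
\nabla z\cdot\nabla q_j=0\ \ (j<n),\qquad\nabla z\cdot\nabla r=4z,\qquad|\nabla z|^2=4r,\qquad\nabla z\cdot\nabla Q=\frac{4rQ}z .
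$$
This proves (\ref{EULER}). Taking the divergence of the same relation gives
$$
z\Delta z=2dr+4r-4(n-1)r-4r=-8\sigma r .
$$
Further, $\Delta Q=0$, $\nabla Q\cdot\nabla Q=0$, and $\nabla Q\cdot\nabla q_j=0$ for $j<n$. Thus $M=Q^\sigma$ is harmonic and satisfies (\ref{FIRST}) for $i<n$. It does so for $i=n$ too, because $2\nabla M\cdot\nabla z=8\sigma rM/z$. In the expansion
$$
\Delta_v(M\,f\circ\varphi)=(\Delta M)f+\sum_i(M\Delta\varphi_i+2\nabla M\cdot\nabla\varphi_i)\,\partial_if+4rM\,\Delta_xf
$$
only the last term survives. This is (\ref{TT}) for the operator (\ref{TQ}). In the Hopf cases $\sigma=0$, and we simply take $M=1$.

\subsection{General point transformations}

Let $\varphi$ be homogeneous of degree two and satisfy (\ref{EULER}). Euler's relation gives $v\cdot e_\xi=\xi\cdot x$ and $B_\xi v=e_\xi$. Differentiating $e_\xi\cdot e_\zeta=(\xi\cdot\zeta)v^2$, we have
\be\label{B1}
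B_\xi e_\zeta+B_\zeta e_\xi=2(\xi\cdot\zeta)\,v .
\ee
The tensor $e_\eta\cdot B_\xi e_\zeta$ is symmetric in $\zeta,\eta$, and (\ref{B1}) prescribes its part symmetric in $\xi,\zeta$. These two conditions determine it. The right side of (\ref{CHR}) satisfies both, which proves (\ref{CHR}). Formula (\ref{TRACE}) follows on applying $\Delta$ to $|\varphi|^2=v^4$.

To prove (\ref{SQ}), let $|\xi|=1$, $B=B_\xi$ and $X=e_\xi\cdot\nabla$. By (\ref{B1}), $Be_\xi=v$, so (\ref{SQ}) holds for $\zeta=\xi$. Differentiating $Be_\xi=v$ and using the symmetry of third derivatives gives
$$
XB=1-B^2 .
$$
Now let $\zeta$ be a unit vector orthogonal to $\xi$. Then $Xe_\zeta=B_\zeta e_\xi=-Be_\zeta$. The functions $c_j=e_\zeta\cdot B^je_\zeta$ therefore obey
$$
Xc_j=j\,c_{j-1}-(j+2)\,c_{j+1}.
$$
We have $c_0=v^2$, $Xv^2=2\,\xi\cdot x$ and $X(\xi\cdot x)=2v^2$. The recurrence gives successively
$$
c_1=-\xi\cdot x,\qquad c_2=v^2,\qquad c_3=-\xi\cdot x,\qquad c_4=v^2 .
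$$
Hence $|B^2e_\zeta-e_\zeta|^2=c_4-2c_2+c_0=0$. Linearity in $\zeta$ and homogeneity in $\xi$ complete the proof of (\ref{SQ}).

\subsection{Transformation by spherical means}

Put $\alpha=|a|$, $\beta=|b|$ and $\rho=|y|$. In (\ref{SEP}) these variables are related by $x_n+i\rho=(\alpha+i\beta)^2$. With $\lambda_j=j(j+m-2)$, the two Laplacians act on the factor $g$ as
\begin{align*}
\Delta_x&=\partial_{x_n}^2+\partial_\rho^2+\frac{m-1}\rho\,\partial_\rho-\frac{\lambda_j}{\rho^2},\\
\Delta_v&=\partial_\alpha^2+\partial_\beta^2+(m-1)\Big(\frac{\partial_\alpha}\alpha+\frac{\partial_\beta}\beta\Big)-\lambda_j\Big(\frac1{\alpha^2}+\frac1{\beta^2}\Big).
\end{align*}
The chain rule gives
$$
\partial_\alpha^2+\partial_\beta^2=4r(\partial_{x_n}^2+\partial_\rho^2),\qquad
\frac{\partial_\alpha}\alpha+\frac{\partial_\beta}\beta=\frac{4r}\rho\,\partial_\rho,\qquad
\frac1{\alpha^2}+\frac1{\beta^2}=\frac{4r}{\rho^2},
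$$
so $\Delta_vTf=4v^2\,T\Delta_xf$. This agreement of the separated operators also underlies the parabolic correspondence in \cite{LAV}.

\end{document}
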